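\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\DV}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\CY}{\mathcal Y}
\newcommand{\BP}{\mathbb P}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\Qb}{\bar Q}

\title{Finite time blow up for a Q-tensor model\\ of nematic liquid crystals in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

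\begin{document}
\maketitle

\begin{abstract}
We prove finite time blow up for the unforced Beris--Edwards system in $\R^3$ with the
four-constant Landau--de Gennes elastic energy. The initial data are smooth and compactly
supported, and the tumbling parameter is arbitrary. The cubic elastic constant may be
arbitrarily small, but it must not vanish. The system stays uniformly parabolic up to the
singular time. For an open set of elastic constants the order tensor also stays strictly
physical, so that the Ball--Majumdar potential is allowed. For suitable parameters the velocity
becomes unbounded as well, at a rate arbitrarily close to the self-similar one.
\end{abstract}

\section{Introduction}

We study the Beris--Edwards equations \cite{BE} for an incompressible nematic liquid crystal
which fills $\R^3$:
\begin{equation}\label{BE}
\left\{\begin{aligned}
&\pd_tu+\kappa(u\cdot\nabla)u+\nabla\mathfrak p
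 =\nu\Delta u+\kappa\DV(\Sigma(Q,H)+\sigma(Q)),\quad \dv u=0,\\
&\pd_tQ+\kappa(u\cdot\nabla)Q-\kappa S(\nabla u,Q)=H,\\
&(u,Q)|_{t=0}=(u_0,Q_0).
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the pressure $\mathfrak p$, and the order tensor $Q$, which is
a symmetric traceless $3\times3$ matrix. We write $(\nabla u)_{ij}=\pd_ju_i$ and
$(\DV A)_i=\pd_jA_{ij}$, and we sum over repeated indices. The molecular field
$H=-\delta\mathcal F/\delta Q$ is computed within symmetric traceless fields from the free energy
$\mathcal F(Q)=\int(e(Q,\nabla Q)+F(Q))\,dx$, where
\[
e=\frac12|\nabla Q|^2+\frac{L_2}2|\DV Q|^2+\frac{L_3}2\pd_lQ_{ij}\pd_jQ_{il}
+\frac{L_4}2Q_{ij}\,\pd_iQ:\pd_jQ .
\]
The usual bulk energies $F$ are the polynomial
$\frac a2\tr Q^2-\frac b3\tr Q^3+\frac c4(\tr Q^2)^2$ with $c>0$, and the potential of Ball and
Majumdar \cite{BM}. The latter is smooth on the \emph{physical range}, where the eigenvalues of
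$Q$ lie in $(-1/3,2/3)$, and it is infinite elsewhere. If $G_s$ and $G_a$ are the symmetric and
antisymmetric parts of a matrix $G$, and $Q_I=Q+I/3$, then
\begin{gather*}
S(G,Q)=(\xi G_s+G_a)Q_I+Q_I(\xi G_s-G_a)-2\xi(Q:G)Q_I,\\
\Sigma(Q,H)=2\xi(H:Q)Q_I-\xi(HQ_I+Q_IH)+QH-HQ,\qquad
\sigma(Q)_{ij}=-\pd_iQ:\frac{\pd e}{\pd(\pd_jQ)} .
\end{gather*}
Here $\xi\in\R$ is the tumbling parameter and $\nu,\kappa>0$. The system with mobility $\Gamma$
and first elastic constant $L_1$ reduces to \eqref{BE} by scaling, with
$\kappa=1/(\Gamma\sqrt{L_1})$. For traceless $G$ we have
\begin{equation}\label{cancel}
\Sigma(Q,H):G=-H:S(G,Q),\qquad \DV\sigma(Q)=-H:\nabla Q-\nabla(e+F),
\end{equation}
and these identities give the energy law
\begin{equation}\label{energy}
\frac d{dt}\Bigl(\frac12\|u\|_2^2+\mathcal F(Q)\Bigr)+\nu\|\nabla u\|_2^2+\|H\|_2^2=0 .
\end{equation}

After integration by parts, $L_2$ and $L_3$ enter only through
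\[
K=L_2+L_3,\qquad L=1+\tfrac23K .
\]
The elastic energy equals $\frac12b_Q(Q,Q)$, where
\[
b_Q(W,W)=\int\bigl((\delta_{ij}+L_4Q_{ij})\pd_iW:\pd_jW+K|\DV W|^2\bigr)\,dx .
\]
Plancherel's theorem gives $\|\DV W\|_2^2\le\frac23\|\nabla W\|_2^2$. Hence
$b_Q(W,W)\ge c\|\nabla W\|_2^2$ whenever $Q$ takes values in a compact subset of the open convex set
\[
\CO=\{Q\mid 1+\tfrac23\min(K,0)+L_4\,n\cdot Qn>0\ \text{ for all }|n|=1\}.
\]
The system is uniformly parabolic on such subsets. The cubic term is kept in the theory because
without it the splay and bend constants of the associated Oseen--Frank energy coincide.

Most mathematical results concern the one-constant case $L_2=L_3=L_4=0$. Paicu and Zarnescu
\cite{PZ1,PZ2} constructed global weak solutions for small $|\xi|$, and Zhang, Soe, and Xu
\cite{ZSX} did so in $\R^3$ for every $\xi$. Du, Hu, and Wang \cite{DHW} proved partial regularity
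for $\xi=0$. Strong solutions exist locally in time \cite{ADL}, and globally on the two
dimensional torus \cite{CRWX}. In $\R^N$, $N\ge3$, Murata and Shibata \cite{MS} proved global well
posedness for small data and every $\xi$, following Schonbek and Shibata \cite{SS}. See
\cite{BGMS,YZ} for $L_2$ versions. These works leave open whether a large smooth solution in three
dimensions can become singular.

For $L_4\ne0$ the closest work is that of Iyer, Xu, and Zarnescu \cite{IXZ}. They treat the two
dimensional gradient flow without fluid. It is globally solvable for data small in $L_\infty$, and
it blows up for certain large data, for which the energy is not coercive. Liu, Wu, and Xu
\cite{LWX} extended the global result to the planar system with fluid and $\xi=0$. Feng, Hong, and
Mei \cite{FHM} obtained local strong solutions in $\R^3$ for a modified elastic energy. Blow up is
also known for an unstable bulk energy \cite{ZSX}, and for the Ericksen--Leslie model \cite{HLLW},
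where it comes from the constraint on the length of the director. The $Q$-tensor has no such
constraint, and defects are expected to be smoothed out by melting of their cores.

In this paper, we show that this expectation fails in three dimensions, in the range where the
energy is coercive. Let $N(x)=n\otimes n-I/3$, $n=x/|x|$. The angular part of the energy of a
hedgehog $q(|x|)N$ is proportional to $(6L-2L_4q)q^2$. This function has a local maximum at
$q=2L/L_4$, and the corresponding tensors lie \emph{inside} $\CO$. They play the role of the
equator in the harmonic map heat flow, and they produce backward self-similar solutions in which
the melted core shrinks to a point. We perturb one of these into a finite energy solution of
\eqref{BE}. To make the velocity blow up, we find a swirling eigenmode which decays so slowly in
similarity variables that it grows in the original ones.

Several ingredients are borrowed. The shooting argument is modeled on the one for harmonic maps
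\cite{Fan}. The reduction to finitely many unstable directions follows \cite{BK,MZ,CRS}. Hedgehogs
without flow were used in \cite{DZ}, and the twist of a hedgehog is a classical perturbation in
the Oseen--Frank theory \cite{CT,He}.

We write $\|\cdot\|_p$ for the norm of $L_p(\R^3)$, $H^m$ for the Sobolev spaces based on $L_2$,
$H^\infty=\bigcap_mH^m$, and $\jy=(1+|y|^2)^{1/2}$. The solenoidal projection is $\BP$, and
$B_\rho$ is the ball of radius $\rho$ about $0$. Velocity fields are always divergence free, and
order tensors and their perturbations are symmetric and traceless. Our main result is as follows.

\begin{thm}\label{main}
There is an absolute constant $z_*\in(1,3/2)$ with the following property. Let $\nu,\kappa>0$ and
$\xi\in\R$, and assume that
\begin{equation}\label{assume}
L_4\neq0,\qquad 0<L<3/(2z_*).
\end{equation}
Set $\CK_0=\{(2Lz/L_4)(n\otimes n-I/3)\mid |n|=1,\ 0\le z\le z_*\}$, and let $\CK\subset\CO$ be a
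compact neighborhood of $\CK_0$. Assume that $F$ is smooth near $\CK$, $F(0)=0$, and $DF(0)=0$.
Then, for every $\epsilon>0$, there exist $T\in(0,\epsilon)$ and $(u_0,Q_0)\in C_0^\infty(\R^3)$
with $\|u_0\|_2+\|Q_0\|_{H^1}<\epsilon$ such that the unique strong solution of \eqref{BE} belongs
to $C^\infty([0,T),H^\infty)$ and has the following properties.
\begin{enumerate}
\item[(1)] $Q(x,t)\in\CK$ for all $x$ and all $t<T$, and
$\lim_{t\to T}\sqrt{T-t}\,\|\nabla Q(t)\|_\infty\in(0,\infty)$.
\item[(2)] For $x\ne0$ we have $\lim_{t\to T}Q(x,t)=q_\infty N(x)+P_T(x)$. Here $q_\infty\neq0$, and
$P_T$ is continuous with $P_T(0)=0$. Thus $Q$ becomes discontinuous at time $T$.
\end{enumerate}
Moreover, for every $\mu_*\in(0,1/5)$ there is a nonempty open interval $J\subset(-3/2,0)$ for
which the following holds.
\begin{enumerate}
\item[(3)] If $K\in J$ and $\kappa\le\kappa_0(K,L_4,\nu,\xi,\mu_*)$, then the data can be chosen so
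that, in addition,
\[
c\,(T-t)^{-1/2+\mu}\le\|u(t)\|_\infty\le C(T-t)^{-1/2+\mu}
\]
for $t$ near $T$, with some $\mu\in(0,\mu_*)$ and $c>0$.
\end{enumerate}
\end{thm}

\begin{remark}
(1) On $\CK_0$ we have $L_4\,n\cdot Qn\ge-\frac23Lz_*$, so \eqref{assume} implies
$\CK_0\subset\CO$. For polynomial $F$ the theorem therefore applies to every $L_4\ne0$.

(2) Suppose that $2z_*L<L_4<3\min(1,L)$. Then $\CK_0$ lies in the physical range, and the closure
of that range lies in $\CO$. The theorem then applies to the Ball--Majumdar potential, with an
elastic energy that is coercive on the whole physical range. This condition can be met for $K=0$
and for every $K\in J$.

(3) No symmetry is imposed on the solution. The proof shows that the blow up persists under every
sufficiently small perturbation of the data in $H^2\times H^3$, after a correction from a fixed
finite dimensional subspace of $C_0^\infty$.

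(4) The theorem does not settle the one-constant system of \cite{MS}, because our data have size
$1/|L_4|$. The singularity is driven by elasticity, and nothing is claimed for the Navier--Stokes
equations themselves.
\end{remark}

The plan is as follows. Sect.~\ref{s:ss} constructs the self-similar solutions.
Sect.~\ref{s:lin} treats maximal regularity and decay for the linearized problem.
Sect.~\ref{s:mode} constructs the swirling mode, which is needed only for assertion (3).
Sect.~\ref{s:proof} proves Theorem \ref{main}.

\section{Self-similar solutions of the elastic system}\label{s:ss}

In this section we take $F=0$ and denote the molecular field by $H_e(Q)$. For $Q=q(r)N$, $r=|x|$,
we have
\[
|\nabla Q|^2=\tfrac23q'^2+\frac{4q^2}{r^2},\quad
\DV Q=\tfrac23\Bigl(q'+\frac{3q}r\Bigr)n,\quad
Q_{ij}\pd_iQ:\pd_jQ=q\Bigl(\tfrac49q'^2-\frac{4q^2}{3r^2}\Bigr).
\]
So the elastic energy is
$\frac{4\pi}3\int\{(L+\frac23L_4q)q'^2r^2+(6L-2L_4q)q^2\}\,dr$. By rotational symmetry $H_e(qN)$
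is a multiple of $N$, and hence
\[
H_e(qN)=\Bigl\{(L+\tfrac23L_4q)\Bigl(q''+\frac2rq'\Bigr)+\frac{L_4}3q'^2
-\frac{(6L-3L_4q)q}{r^2}\Bigr\}N .
\]
The divergence of the stress is a radial vector field, and so it is a gradient. Therefore, if we set
\begin{equation}\label{profile}
\Qb(y)=\frac{2L}{L_4}\,z\bigl(|y|/\sqrt L\bigr)N(y),
\end{equation}
then $(0,\Qb(x/\sqrt{T-t}))$ solves \eqref{BE} with $F=0$ provided that
\begin{equation}\label{ode}
A\Bigl(z''+\frac2rz'\Bigr)+\frac23z'^2-\frac r2z'=\frac{6z(1-z)}{r^2},\qquad A=1+\frac43z .
\end{equation}
No material constant appears in \eqref{ode}.

\begin{thm}\label{thm:ode}
There exists $z_*\in(1,3/2)$ such that, for every $\epsilon>0$, \eqref{ode} has a solution on
$(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] $0<z\le z_*$, and $z/r^2$ is a positive analytic function of $r^2$ near $r=0$.
\item[(b)] $|z-1|+|rz'|\le\epsilon$ for $r\ge\epsilon$.
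\item[(c)] $z$ has a positive limit at infinity, and $z^{(j)}=O(r^{-2-j})$ for $j\ge1$.
\end{enumerate}
\end{thm}

Consequently $\Qb$ is smooth, takes values in $\CK_0$, and satisfies
\begin{equation}\label{Qbar}
|\nabla^j\Qb|\le C_j\jy^{-j}\quad(j\ge0),\qquad |y\cdot\nabla\Qb|\le C\jy^{-2}.
\end{equation}
We shall use the following fact twice. Suppose that $f'=bf+h$ for large $r$, where $b\ge cr$,
$h=O(r^m)$, and $\liminf_{r\to\infty}|f|e^{-\int^rb}=0$. Then
\begin{equation}\label{fact}
f(r)=-\int_r^\infty e^{-\int_r^\rho b}\,h(\rho)\,d\rho=O(r^{m-1}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ode}]
\emph{Step 1: the core.} With $z=r^2\eta$, equation \eqref{ode} becomes
\[
A\Bigl(\eta''+\frac6r\eta'\Bigr)=\eta+\frac r2\eta'-14\eta^2-\frac23(2\eta+r\eta')^2 .
\]
For each $a>0$ it has a unique regular local solution with $\eta(0)=a$. This solution is analytic
in $r^2$ and continuous in $a$. Denote the corresponding $z$ by $z_a$.

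Let a dot stand for $r\,d/dr$, and put $\zeta=\int_1^z\sqrt{1+4z'/3}\,dz'$. Then
\begin{equation}\label{zeta}
\ddot\zeta+\Bigl(1-\frac{r^2}{2A}\Bigr)\dot\zeta=\frac{6z(1-z)}{\sqrt A}=:-\Omega(\zeta)\zeta,
\qquad \Omega(0)=\frac{18}7 .
\end{equation}
The function $\CE=\frac12\dot\zeta^2-3z^2+2z^3$ satisfies
$\dot\CE=(r^2/(2A)-1)\dot\zeta^2$ and $\CE(0+)=0$. So $\CE$ is negative and decreasing on $(0,1]$,
and $z_a$ exists there with $0<z_a<3/2$.

As $a\to\infty$, the function $z_a(\cdot/\sqrt a)$ converges in $C^1_{\rm loc}$ to the solution $Z$
of \eqref{ode} without the term $rz'/2$. Along $Z$ we have $\dot\CE=-\dot\zeta^2$. Hence $0<Z<3/2$,
and $(Z,\dot Z)$ converges to the only equilibrium of negative energy, namely $(1,0)$. In particular
$\sup Z<3/2$. We fix $z_*$ with $\max(1,\sup Z)<z_*<3/2$.

For $0<z<3/2$ the minimum $-1$ of $\CE$ is attained only at $(z,\dot z)=(1,0)$. We use the
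monotonicity of $\CE$ up to $r=1$, and continuous dependence on $[1,5]$. It follows that, given
$\epsilon>0$, there is $r_\epsilon$ such that for all large $a$
\begin{equation}\label{close}
0<z_a\le z_*\ \text{ on }(0,5],\qquad
|\zeta|+|\dot\zeta|\le\epsilon\ \text{ on }[r_\epsilon/\sqrt a,5].
\end{equation}

\emph{Step 2: winding.} Fix $\epsilon_0>0$ such that $2\le\Omega\le3$ and $2\le A\le3$ for
$|\zeta|\le\epsilon_0$. The pair $(\zeta,\dot\zeta)$ never vanishes, since $z_a\not\equiv1$. Write
it as a positive multiple of $(\sin\theta,\cos\theta)$ with $\theta(0+)=-\pi/2$. Then
\[
\dot\theta=\cos^2\theta+\Bigl(1-\frac{r^2}{2A}\Bigr)\sin\theta\cos\theta+\Omega\sin^2\theta .
\]
The angle crosses multiples of $\pi$ only upward, and $\dot\theta\ge1/2$ on
$[r_{\epsilon_0}/\sqrt a,1]$. So $\theta(5)$ is a continuous function of large $a$, and it tends to
infinity as $a\to\infty$.

\emph{Step 3: shooting.} For $r\ge5$ consider the two disjoint cones
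$\pm\dot\zeta>20r^{-2}|\zeta|$. On their boundaries, and for $|\zeta|\le\epsilon_0$, equation
\eqref{zeta} gives
\[
r\frac d{dr}\bigl(\pm\dot\zeta-20r^{-2}|\zeta|\bigr)
\ge\Bigl(\frac{r^2}6+1-\frac{20}{r^2}\Bigr)|\dot\zeta|-3|\zeta|\ge\frac13|\zeta|>0 .
\]
Thus both cones are forward invariant as long as $|\zeta|<\epsilon_0$.

Take $a_0$ large. Let $I_\pm$ be the set of $a\ge a_0$ for which the solution lies in the
corresponding cone at some $r\ge5$, with $|\zeta|<\epsilon_0$ on $[5,r]$. These sets are relatively
open and disjoint. By Step 2, both are nonempty. Since $[a_0,\infty)$ is connected, some $a\ge a_0$
belongs to neither.

For this $a$ we have $|\dot\zeta|\le20r^{-2}|\zeta|$, and hence
$|\zeta(r)|\le e^{2/5}|\zeta(5)|<\epsilon_0$, for all $r\ge5$. Taking $a_0$ large and using
\eqref{close}, we obtain (a), (b), and the case $j=1$ of (c). Finally, $\zeta'$ satisfies
$(\zeta')'=(r/(2A)-2/r)\zeta'-\Omega\zeta/r^2$. Differentiating this equation and applying
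\eqref{fact}, we obtain the other cases of (c) by induction.
\end{proof}

\section{Maximal regularity and decay for the linearized problem}\label{s:lin}

From now on we assume \eqref{assume} and fix a profile $\Qb$. We modify $F$ away from $\CK$ so
that it is smooth everywhere. We use the similarity variables
\[
y=\frac x{\sqrt{T-t}},\quad s=-\log(T-t),\quad u=\frac{v(y,s)}{\sqrt{T-t}},\quad
Q=\Qb(y)+P(y,s),
\]
and we set $U=(v,P)$ and $\Lambda=\frac12y\cdot\nabla$.

\subsection{Function spaces and statement of the result}

Let $Y=\{f\in L_6\mid\nabla f\in H^1\}$, $\CY=Y\cap L_3$, and
$\CM=\{m\in L_\infty\mid\nabla m\in Y\}$, with their natural norms. Note that
$H^2\subset\CY\subset Y\subset L_\infty$. For $V=(w,W)$ put $G(V)=(\nabla w,\nabla^2W)$. Define
\begin{gather*}
X=\{V\mid w\in Y,\ \nabla W\in Y\},\qquad \|V\|_X^2=\|G(V)\|_{H^1}^2+\|W\|^2_{L_2(B_1)},\\
\|V\|_{X_+}=\|V\|_X+\|\nabla^2G(V)\|_2,\qquad
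\|V\|_{B_\rho}=\|w\|_{H^2(B_\rho)}+\|W\|_{H^3(B_\rho)} .
\end{gather*}
The inequalities of H\"older, Sobolev, and Hardy give
\begin{equation}\label{prod}
\|fg\|_{\CY}\le C\|f\|_Y\|g\|_Y,\quad \|mf\|_{\CY}\le C\|m\|_{\CM}\|f\|_{\CY},\quad
\|(w,\nabla W,W/\jy)\|_Y\le C\|V\|_X .
\end{equation}
Hardy's inequality also shows that $C_0^\infty$ is dense in the Hilbert space $X$. The tensor $W$
need not be bounded. In particular, cutting off $\Qb$ far from the origin is a small perturbation
in $X$.

Let $\CA_QW=(\delta_{ij}+L_4Q_{ij})\pd_i\pd_jW+K[\nabla\DV W]_0$, where $[\cdot]_0$ denotes the
symmetric traceless part. Then $H_e(Q)-\CA_QQ$ is a quadratic form in $\nabla Q$ with constant
coefficients. We subtract the equations for $(0,\Qb)$ from those for $(v,Q)$ and telescope each
product. The result is the case $V=U$, $\mathsf F=\mathsf B$ of the system
\begin{equation}\label{lin}
\left\{\begin{aligned}
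&\pd_sw+(\Lambda+\tfrac12)w-\nu\Delta w
 =\BP\DV\bigl(\kappa\Sigma(Q,\CA_QW)+\mathsf T_1[U]V+\mathsf F_1\bigr),\\
&\pd_sW+\Lambda W-\CA_QW=\kappa S(\nabla w,Q)+\mathsf T_2[U]V+\mathsf F_2 ,
\end{aligned}\right.
\end{equation}
which is linear in $V=(w,W)$. Here $Q=\Qb+P$, and
\[
\mathsf B=-e^{-s}\bigl(\kappa\Sigma(Q,DF(Q)),\,DF(Q)\bigr)
\]
comes from the bulk energy. Each component of $\mathsf T[U]V$ is a finite sum of terms
\begin{equation}\label{terms}
m\,f\,g,\qquad f\in\{v,\nabla P,\jy^{-1}\},\quad g\in\{w,\nabla W,W/\jy\},
\end{equation}
where $m$ is a polynomial in $Q$, $\Qb$, $\jy\nabla\Qb$, and $\jy^2\nabla^2\Qb$. By \eqref{Qbar},
these four fields are bounded in $\CM$ if $Q$ takes values in $\CK$ and $\|U\|_X\le1$.

For $U=0$ and $\mathsf F=0$, \eqref{lin} is the linearization at $(0,\Qb)$ of the system with
$F=0$. We may regard \eqref{lin} as the system with $U=0$ and with an additional source
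$\CR[U]V$. By \eqref{prod} and \eqref{terms},
\begin{equation}\label{rem}
\|\CR[U]V\|_{\CY}\le C\|P\otimes G(V)\|_{\CY}+C\|U\|_X\|V\|_X .
\end{equation}

Solutions of \eqref{lin} on an interval $I$ are understood in $C(I,X)\cap L_2(I,X_+)$. Put
\[
d(s)=\|(\pd_s+\Lambda)P(s)\|_\infty .
\]
We call $U$ \emph{admissible} on $I$ if $Q$ takes values in $\CK$, $\sup_I\|U\|_X\le\eta_0$, and
$\int_Id\,ds\le1$. The small constant $\eta_0$ is fixed in the proof of the next theorem. In this
section we also allow $\kappa=0$, and all constants are uniform for bounded $\kappa$.

\begin{thm}\label{thm:lin}
There exist positive constants $\eta_0$, $C_0$, and $\eta_n$, $C_n$ for $n=1,2,\dots$, such that the
following assertions hold.
\begin{enumerate}
\item[(1)] System \eqref{lin} with $U=0$ and $\mathsf F=0$ defines a strongly continuous semigroup
$M^s$ on $X$. The essential spectral radius of $M=M^1$ is at most $e^{-1/5}$.
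\item[(2)] Let $I=[s_1,s_2]$ have length at most $n$, and let $U$ be admissible on $I$. Then every
solution of \eqref{lin} satisfies
\[
\|V\|_{L_\infty(I,X)}+\|V\|_{L_2(I,X_+)}
\le C_n\bigl(\|V(s_1)\|_X+\|\mathsf F\|_{L_2(I,\CY)}\bigr).
\]
\item[(3)] Assume in addition that $s_2=s_1+n$, $\sup_I\|U\|_X\le\eta_n$, $\|V(s_1)\|_X\le\rho$, and
$\|\mathsf F\|_{L_2(I,\CY)}\le\eta_n\rho$. Then
\[
\|V(s_2)-M^nV(s_1)\|_X\le C_0e^{-n/5}\rho .
\]
\end{enumerate}
\end{thm}

It is important that $C_0$ does not depend on $n$, and that $P$ is not assumed small in $L_\infty$.

\subsection{Energy estimates}

We first omit the terms $\mathsf T$ from \eqref{lin}. Let $\CA_Q^d=\CA_Q+L_4(\DV Q)\cdot\nabla$, so
that $b_Q(W,W')=-(\CA_Q^dW,W')$. Write $G=G(V)$, and for $j=1,2$ set
\[
e_j=\sum_{|\alpha|=j}\bigl(\|\pd^\alpha w\|_2^2+b_Q(\pd^\alpha W,\pd^\alpha W)\bigr).
\]
This is comparable to $\|\nabla^{j-1}G\|_2^2$. Apply $\pd^\alpha$ to \eqref{lin}, and multiply the
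two equations by $\pd^\alpha w$ and $-\CA_Q^d\pd^\alpha W$, respectively. The calculation is
justified in the variables $(x,t)$, in which $\Lambda$ does not appear.

By \eqref{cancel}, the coupling terms of highest order cancel. The terms containing $\Lambda$ or
the constant $\frac12$ contribute $(\frac j2-\frac14)e_j$, together with a term in which $\Lambda$
acts on $Q$. Pairing $\CA_Q^dW'$ with $\Delta W'$ shows that
$\|\nabla^2W'\|_2\le C\|\CA_Q^dW'\|_2+C\||\nabla Q||\nabla W'|\|_2$. We thus obtain
\begin{equation}\label{ej}
e_j'+(j-\tfrac12)e_j+c\|\nabla^jG\|_2^2
\le C\int|(\pd_s+\Lambda)Q|\,|\nabla^{j-1}G|^2\,dy+C\|R_j\|_2^2,
\end{equation}
where
\[
R_1=|\nabla\mathsf F|+|\nabla Q||G|,\qquad
R_2=|\nabla^2\mathsf F|+|\nabla Q||\nabla G|+(|\nabla^2Q|+|\nabla Q|^2)|G| .
\]
By \eqref{Qbar}, $|(\pd_s+\Lambda)Q|\le C\jy^{-2}+d$. Since $\nabla Q$ is bounded in $Y$ and
$\|G\|_\infty^2\le C\|\nabla G\|_2\|\nabla^2G\|_2$, we also have
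\[
\|R_2\|_2^2\le C\bigl(\|\nabla^2\mathsf F\|_2^2+\|\nabla G\|_2^2+\|\nabla G\|_2\|\nabla^2G\|_2\bigr).
\]
The derivative of $\|W\|^2_{L_2(B_1)}$ is bounded by $C\|V\|_{B_1}^2+C\|\mathsf F\|_\CY^2$. Hence,
for a small fixed $\vartheta>0$, the quantity $\CE=e_1+\vartheta e_2+\|W\|_{L_2(B_1)}^2$ is
comparable to $\|V\|_X^2$ and satisfies
\[
\CE'+\tfrac12\CE+c\|\nabla G\|_{H^1}^2
\le Cd\,\CE+C\int(\jy^{-2}+|\nabla P|^2)|G|^2\,dy+C\|V\|_{B_1}^2+C\|\mathsf F\|_\CY^2 .
\]

We now restore $\mathsf T$. Split $\jy^{-1}$ into a part supported in $B_\rho$ and a part whose norm
in $Y$ is $O(\rho^{-1/2})$. Then \eqref{prod} and \eqref{terms} give
\[
\|\mathsf T[U]V\|_\CY\le C(\|U\|_X+\rho^{-1/2})\|V\|_X+C_\rho\|V\|_{B_\rho}.
\]
Choosing $\rho=\rho_*$ large and $\eta_0$ small, we conclude that for admissible $U$
\begin{equation}\label{key}
\CE'+\tfrac25\CE+c\|V\|_{X_+}^2\le Cd\,\CE+C\|V\|_{B_{\rho_*}}^2+C\|\mathsf F\|_\CY^2 .
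\end{equation}

The same calculation yields local solvability.

\begin{lem}\label{lwp}
Let $(u_0,Q_0)\in H^2\times H^3$, and let $Q_0$ take values in $\CK$. Then \eqref{BE} has a unique
solution in $C([0,T_0],H^2\times H^3)\cap L_2((0,T_0),H^3\times H^4)$, where $T_0>0$ depends on the
data only through a bound for their norm. The solution depends continuously on the data. If the
data lie in $H^\infty$, then so does the solution, and it is smooth in time.
\end{lem}

\begin{proof}
Consider \eqref{lin} without $\mathsf T$ in the variables $(x,t)$. Let its coefficient $Q$ have
values in a compact subset of $\CO$, with $\nabla Q\in L_\infty(Y)$ and $\pd_tQ\in L_1(L_\infty)$.
We carry out the calculation above for $j=0,1,2$, add the estimate of $\|W\|_2$, and apply
Gronwall's inequality. This bounds the solution in
\[
\mathbb E=L_2(H^3\times H^4)\cap H^1(H^1\times H^2)
\]
by the data in $H^2\times H^3$ and the right members in $L_2(H^1\times H^2)$. The set $\CO$ is convex
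and contains $0$, so the estimate remains valid as $Q$ and $\kappa$ are deformed to $0$. The
resulting system is solved by the Fourier transform. The method of continuity now gives unique
solvability in $\mathbb E$.

In \eqref{BE}, freeze the coefficients of highest order at $Q_0$. The remaining stresses and
sources are either bounded in $L_\infty(H^2)$, or contain the factor $Q-Q_0$ multiplying
$\nabla u$ or $\nabla^2Q$. We have $\|Q-Q_0\|_{L_\infty(H^2)}\le T_0^{1/2}\|\pd_tQ\|_{L_2(H^2)}$, and
$H^2$ is an algebra. So these terms are Lipschitz from bounded sets of $\mathbb E$ with the given
initial value to $L_2(H^2)$, with constant $O(T_0^{1/2})$. The contraction principle applies.

For higher regularity, suppose that the solution is in
$L_\infty(H^m\times H^{m+1})\cap L_2(H^{m+1}\times H^{m+2})$ with $m\ge2$. Its spatial difference
quotients solve the linear system with coefficient $Q$ and with sources bounded in $L_2(H^m)$. The
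same energy estimates for $j\le m$ then give one more derivative. Time derivatives are obtained
from the equations.
\end{proof}

\subsection{A proof of Theorem \ref{thm:lin}}

Assertion (2) follows from \eqref{key} and Gronwall's inequality. For $U=0$ and data in
$C_0^\infty$, the linear theory in the proof of Lemma \ref{lwp} gives a solution, because
$\mathsf T[0]$ is bounded from $H^2\times H^3$ to $H^2$. By density and (2), we obtain the semigroup.

Let $I=[0,n]$. Consider admissible $U_j$ with $\sup_I\|U_j\|_X\to0$, sources $\mathsf F_j\to0$ in
$L_2(I,\CY)$, and corresponding solutions $V_j$. Assume that $\|V_j(0)\|_X\le1$ and
$V_j(0)\rightharpoonup V^0$ in $X$. We claim that
\begin{equation}\label{claim}
\limsup_{j\to\infty}\|V_j(n)-M^nV^0\|_X\le C_*e^{-n/5}
\end{equation}
with $C_*$ independent of $n$.

The difference $D_j=V_j-M^sV^0$ solves \eqref{lin} with coefficient $U_j$ and source
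$\mathsf F_j+\CR[U_j]M^sV^0$. The tensors $P_j$ are uniformly bounded and tend to $0$ locally
uniformly, and $\nabla P_j\to0$ in $Y$. Also $G(M^sV^0)\in L_2(I,H^2)$. By \eqref{rem} and dominated
convergence, the source tends to $0$ in $L_2(I,\CY)$.

By (2), $D_j$ is bounded in $L_\infty(I,X)\cap L_2(I,X_+)$. So $\CR[U_j]D_j$ is bounded in
$L_2(I,\CY)$, and it tends to $0$ in the sense of distributions. Every weak limit of $D_j$ therefore
solves \eqref{lin} with $U=0$, zero source, and zero data, and hence it vanishes. The equations bound
$\pd_sD_j$ in $L_2(I\times B_{\rho_*})$. By the Aubin--Lions lemma,
$\int_I\|D_j\|_{B_{\rho_*}}^2\,ds\to0$. Since $\|D_j(0)\|_X\le2$ and $\int_Id\,ds\le1$, inequality
\eqref{key} gives \eqref{claim}.

Take $U_j=0$ and $V^0=0$ in \eqref{claim}. It shows that the essential norm of $M^n$ is at most
$C_*e^{-n/5}$, which proves (1).

Finally, suppose that (3) with $C_0=3C_*$ fails for every choice of $\eta_n$. After normalizing
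$\rho=1$ and passing to a subsequence, we obtain a sequence as above with
$\|V_j(n)-M^nV_j(0)\|_X>3C_*e^{-n/5}$. This contradicts \eqref{claim} applied to both $V_j$ and
$M^sV_j(0)$. \qed

\section{A slowly decaying swirling mode}\label{s:mode}

For a unit vector $\mathbf e$, let $r=|y|$, $n=y/r$, $\mathbf m=\mathbf e\times n$, and
$E=\mathbf m\otimes n+n\otimes\mathbf m$. Consider the fields
\begin{equation}\label{twist}
\varphi_{\mathbf e}=\bigl(\omega(r)\,\mathbf e\times y,\ p(r)E\bigr).
\end{equation}
They are exactly the families which depend linearly on $\mathbf e$, are equivariant under
rotations, and have odd velocity and even order tensor. The semigroup commutes with $O(3)$. So, for
fixed $\mathbf e$, the complex valued fields \eqref{twist} in $X$ form a closed invariant subspace
$X_{\mathbf e}$.

\begin{thm}\label{thm:mode}
Let $\mu_*\in(0,1/5)$. There exist a solution $z$ in Theorem \ref{thm:ode} and a nonempty open
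interval $J\subset(-3/2,0)$ with the following property. If $K\in J$ and $\kappa>0$ is sufficiently
small, then there are $\lambda\in\mathbb C$ and $\varphi_{\mathbf e}\in X_{\mathbf e}$ such that
\[
M^s\varphi_{\mathbf e}=e^{\lambda s}\varphi_{\mathbf e},\qquad
-\mu_*<\operatorname{Re}\lambda<0,\qquad \omega\not\equiv0,\qquad
\jy G(\varphi_{\mathbf e})\in Y .
\]
\end{thm}

\subsection{Analysis of the uncoupled problem}

Write $\Qb=q(r)N$. We expand the elastic energy at $\Qb$ in the direction $pE$. The entries of $E$
are spherical harmonics of degree two, and
\[
|E|^2=2|\mathbf m|^2,\quad N:E=0,\quad (\mathbf m\cdot\nabla)N=E/r,\quad
\DV(pE)=(p'+3p/r)\mathbf m .
\]
Hence the term of second order is
\[
\frac12\int\Bigl\{\Bigl(1+\frac K2\Bigr)\Bigl(p'^2+\frac{6p^2}{r^2}\Bigr)
+L_4q\Bigl(\frac23p'^2-\frac{2p^2}{r^2}\Bigr)+\frac{2L_4}r(qpp'-q'p^2)\Bigr\}|E|^2\,dy .
\]
After an integration by parts, we find that the eigenvalue problem for $(0,pE)$ with $\kappa=0$ is
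\begin{equation}\label{SL}
\lambda p+\frac r2p'=\frac1{r^2}(r^2a_1p')'-\frac{a_0}{r^2}p,
\end{equation}
where, with $z$ and $\dot z$ evaluated at $r/\sqrt L$,
\[
a_1=1+\frac K2+\frac43Lz,\qquad a_0=6+3K-6L(z+\dot z).
\]
This problem does not depend on $L_4$. Its indicial roots at $r=0$ are $2$ and $-3$.

\begin{lem}\label{lem:SL}
There exist $z$ and $J$ such that, for every $K\in J$, equation \eqref{SL} has a solution $p\neq0$
with $\lambda\in(-\mu_*,0)$ and $(0,pE)\in X$.
\end{lem}

\begin{proof}
Let $-3/2<K\le0$ and $\varrho=\exp(-\int_0^r\rho/(2a_1(\rho))\,d\rho)$. Problem \eqref{SL} is
symmetric for the weight $r^2\varrho$. Set
\begin{equation}\label{mu}
\mu(K)=\inf_p\frac{\int(r^2a_1p'^2+a_0p^2)\varrho\,dr}{\int r^2p^2\varrho\,dr}
=\inf_f\frac{\int\{r^2a_1f'^2+a_0f^2+r^4f^2/(16a_1)\}\,dr}{\int r^2f^2\,dr}-\frac34,
\end{equation}
where $f=\varrho^{1/2}p$. The second form is of harmonic oscillator type, and $a_0>0$ near $r=0$. So
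the infimum is attained by a positive solution $p$ of \eqref{SL} with $\lambda=-\mu(K)$. After the
substitution $r\mapsto\sqrt L\,r$, the functions $a_0$ and $a_1$ are uniformly continuous in $K$.
Together with Hardy's inequality, this shows that $\mu(K)$ is continuous.

For $K=0$ we have $1\le a_1\le3$ and $a_0=6(1-z-\dot z)$. Test \eqref{mu} with a cutoff function $p$
which vanishes for $r\le\epsilon$ and equals $1$ for $r\ge2\epsilon$. Theorem \ref{thm:ode}\,(b)
gives $\mu(0)\le C\epsilon$. We fix $\epsilon$ and $z$ so that $\mu(0)<\mu_*$.

As $K\to-3/2$, we have $L\to0$. Hence $a_1\to1/4$, $ra_1'\to0$, and $a_0\to3/2$ uniformly in $r$. The
substitution $p=rg$ shows that the numerator of the first quotient in \eqref{mu} equals
\[
\int\Bigl\{r^4a_1g'^2+\Bigl(\frac{r^2}2+a_0-2a_1-ra_1'\Bigr)p^2\Bigr\}\varrho\,dr .
\]
Thus $\mu(K)\ge1/2$ for $K$ near $-3/2$. By continuity, $0<\mu(K)<\mu_*$ on some nonempty open
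interval $J\subset(-3/2,0)$.

Let $K\in J$. Near $0$ the minimizer is $r^2$ times an analytic function of $r^2$, so $pE$ is smooth.
Fix $\theta\in(2/5,1/2)$. Since $\theta/2>\mu(K)$, the function $r^\theta$ is a supersolution of
\eqref{SL} for $r\ge r_0$, with $r_0$ large. On functions supported in $r\ge r_0$, the quotient in
\eqref{mu} exceeds $\mu(K)+1$. Choose $C$ with $p(r_0)\le Cr_0^\theta$, and test with
$(p-Cr^\theta)_+$ on $r\geq r_0$. We obtain $p\le Cr^\theta$ there.

Finiteness of the energy gives $\liminf_{r\to\infty}r^2\varrho a_1|p'|=0$. So \eqref{fact} yields
$p'=O(r^{\theta-1})$. Differentiating \eqref{SL} and repeating the argument, we get
$p^{(j)}=O(r^{\theta-j})$ for all $j$. As $\theta<1/2$, it follows that $(0,pE)\in X$.
\end{proof}

\subsection{A proof of Theorem \ref{thm:mode}}

Write $M_\kappa$ for $M$. Regard the terms of \eqref{lin} containing $\kappa$ as sources for the
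system with $\kappa=0$. Theorem \ref{thm:lin}\,(2) then gives $\|M_\kappa-M_0\|\le C\kappa$. By Lemma
\ref{lem:SL} and Theorem \ref{thm:lin}\,(1), the number $e^{-\mu(K)}$ is an isolated eigenvalue of
finite multiplicity of $M_0$ on $X_{\mathbf e}$. For small $\kappa$, the operator $M_\kappa$ has a
nearby eigenvalue of finite multiplicity. Its eigenspace is invariant under the semigroup, and so it
contains $\varphi_{\mathbf e}\ne0$ with
$M^s\varphi_{\mathbf e}=e^{\lambda s}\varphi_{\mathbf e}$ and $-\mu_*<\operatorname{Re}\lambda<0$.

We next prove the weighted bound. Difference quotients, as in Lemma \ref{lwp}, show that
$G(M^sV)\in H^\infty$ for $s>0$. Hence $G(\varphi_{\mathbf e})\in H^\infty$, and \eqref{lin} gives
$\Lambda\varphi_{\mathbf e}\in X$. Write $\varphi_{\mathbf e}=(w,W)$, and let $f$ be a component of
$(w,\nabla W)$. Then $f$, $\nabla f$, and $y\cdot\nabla f$ belong to $Y$. So does
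$(y_i\pd_j-y_j\pd_i)f$, by equivariance. We have
\[
\jy\pd_jf=\jy^{-1}\bigl\{\pd_jf+y_j\,y\cdot\nabla f+y_i(y_i\pd_j-y_j\pd_i)f\bigr\}.
\]
By Hardy's inequality, multiplication by $\jy^{-1}$ and by $y_i/\jy$ preserves $Y$. Therefore
$\jy G(\varphi_{\mathbf e})\in Y$.

Finally, suppose that $\omega\equiv0$. Then $p$ solves \eqref{SL}, and so $p=p_0r^2+O(r^4)$ with
$p_0\ne0$. For $Q^\tau=\Qb+\tau pE$ we have
\[
H_e(Q^\tau)=\tfrac r2q'N+\tau(\lambda p+\tfrac r2p')E+O(\tau^2).
\]
Let $\tilde v=\tilde\omega(r)\,\mathbf e\times y$, where $\tilde\omega$ is smooth, constant near $0$,
and zero for large $r$. By \eqref{cancel} and $\kappa>0$, the first equation of \eqref{lin} implies
\[
\frac d{d\tau}\Big|_{\tau=0}\int H_e(Q^\tau):
\bigl(S(\nabla\tilde v,Q^\tau)-\tilde v\cdot\nabla Q^\tau\bigr)\,dy=0 .
\]
The field $Q^\tau$ is equivariant under rotations about $\mathbf e$. So the rigid rotation in
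$\nabla\tilde v$ cancels the transport term, and the bracket equals
$r\tilde\omega'S(\mathbf m\otimes n,Q^\tau)$. From the definition of $S$,
\begin{align*}
S(\mathbf m\otimes n,qN)&=\tfrac12\Bigl(q+\frac{\xi(2+q)}3\Bigr)E,\\
N:\frac d{d\tau}\Big|_{\tau=0}S(\mathbf m\otimes n,qN+\tau E)
&=-\Bigl(1-\frac\xi3+\frac{4\xi q}3\Bigr)|\mathbf m|^2 .
\end{align*}
Since $\tilde\omega'\in C_0^\infty(0,\infty)$ is arbitrary, we obtain
\[
\Bigl(q+\frac{\xi(2+q)}3\Bigr)\Bigl(\lambda p+\frac r2p'\Bigr)
=\Bigl(1-\frac\xi3+\frac{4\xi q}3\Bigr)\frac r2q'p .
\]
Recall that $q=q_0r^2+O(r^4)$ with $q_0\ne0$. If $\xi\ne0$, the terms of order $r^2$ give
$\lambda=-1$. If $\xi=0$, the terms of order $r^4$ give $\lambda=0$. Both are impossible, and so
$\omega\not\equiv0$. \qed

\section{A proof of Theorem \ref{main}}\label{s:proof}

We construct a solution of the form $U=\Phi+V$, in which $V$ decays faster than $\Phi$. For
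assertions (1) and (2) alone, take $\Phi=0$ and any $\mu\in(0,1/5)$. For (3), take the mode of
Theorem \ref{thm:mode}, put $\mu=-\operatorname{Re}\lambda$, and let
\[
\Phi(s)=\epsilon_1\operatorname{Re}\bigl[e^{\lambda(s-s_0)}
(\varphi_{\mathbf e_1}+i\varphi_{\mathbf e_2})\bigr],\qquad \epsilon_1>0,
\]
where $\mathbf e_1$ and $\mathbf e_2$ are orthonormal. In this case the velocity part of $\Phi(s)$ has
supremum norm $\epsilon_1e^{-\mu(s-s_0)}\sup_rr|\omega(r)|>0$.

\subsection{Choice of constants and initial data}

By Theorem \ref{thm:lin}\,(1), we can choose $\mu_1$ with $\mu<\mu_1<\min(2\mu,1/5)$ such that $M$ has
no spectrum on the circle of radius $e^{-\mu_1}$. Let $\Pi$ be the spectral projection for the
exterior of this circle. Its range $X_u$ is finite dimensional. Fix an integer $n$ so large that
\begin{equation}\label{gap}
\begin{gathered}
\|M^n(I-\Pi)\|\le\tfrac12e^{-\mu_1n},\qquad
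\|M^n\theta\|_X\ge4e^{-\mu_1n}\|\theta\|_X\quad(\theta\in X_u),\\
2C_0(1+\|\Pi\|)e^{-n/5}\le\tfrac12e^{-\mu_1n}.
\end{gathered}
\end{equation}
By density, there is a linear map $\Psi:X_u\to C_0^\infty$ with $\Pi\Psi=I$ and
$\|(I-\Pi)\Psi\|\le1/4$. Below, $C$ may depend on $n$ and $\Psi$, but not on $\delta$, $\epsilon_1$,
$R$, or $s_0$.

Let $\delta>0$ be small and $c_1=1/(8+8\|\Pi\|)$. Choose $\epsilon_1$ so small that
\begin{equation}\label{Phi}
\|\Phi(s)\|_X+\|\jy G(\Phi(s))\|_Y\le c_1\delta e^{-\mu(s-s_0)} .
\end{equation}
Let $\chi\in C_0^\infty(\R^3)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_1$. Put
\[
U^0=\bigl(0,(\chi(\cdot/R)-1)\Qb\bigr)+\tilde U .
\]
By \eqref{Qbar}, the first term has norm $O(R^{-1/2})$ in $X$. We take $R\ge1/\delta$ so large, and
$\tilde U$ so small in $H^2\times H^3$, that $\|U^0\|_X\le c_1\delta$ and
$\|\tilde U\|_\infty\le\delta$. For the theorem itself, $\tilde U=0$ suffices.

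Finally, take $s_0$ large in terms of $\delta$, $R$, and $\epsilon$, and set $T=e^{-s_0}$. We solve
\eqref{BE} with the data which correspond to
\[
U(s_0)=U^0+\Psi\theta,\qquad\theta\in X_u,\quad\|\theta\|_X\le2\delta .
\]
These data belong to $H^2\times H^3$, and to $C_0^\infty$ if $\tilde U$ does. By scaling,
$\|u_0\|_2+\|Q_0\|_{H^1}\le C_RT^{1/4}<\min(1,\epsilon)$.

Put
\[
s_i=s_0+ni,\qquad V_i=(U-\Phi)(s_i),\qquad \rho_i=\delta e^{-\mu_1ni}.
\]
Then $\Pi V_0=\theta+\Pi(U^0-\Phi(s_0))$, and the last term has norm at most $\delta/4$. Moreover,
$\|(I-\Pi)V_0\|_X\le\rho_0$.

\subsection{Estimates on one time step}

\begin{lem}\label{step}
Let $\delta$ be small and $s_0$ large. Suppose that the solution exists up to $s_i$, and that
$\|\Pi V_j\|_X\le\rho_j$ and $\|(I-\Pi)V_j\|_X\le\rho_j$ for all $j\le i$. Then it exists up to
$s_{i+1}$, with $Q$ taking values in $\CK$, and
\begin{equation}\label{next}
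\|(I-\Pi)V_{i+1}\|_X\le\rho_{i+1},\qquad \|\Pi V_{i+1}-M^n\Pi V_i\|_X\le\tfrac12\rho_{i+1}.
\end{equation}
Moreover, $\|U-\Phi\|_X\le C\rho_i$ on $[s_i,s_{i+1}]$, and $\int_{s_0}^{s_{i+1}}d\,ds\le C\delta$.
\end{lem}

\begin{proof}
We use a continuity argument. Consider an interval $[s_0,s']\subset[s_0,s_{i+1}]$ on which the
solution exists and $U$ is admissible. The estimates below are stated on its intersections with the
intervals $I_j=[s_j,s_{j+1}]$.

\emph{The bulk term.} We first work in the original variables. We have $|F(Q)|\le C|Q|^2$,
$b_Q(Q,Q)\ge c\|\nabla Q\|_2^2$, and
$\frac d{dt}\|Q\|_2^2\le C\|Q\|_2(\|\nabla u\|_2+\|H\|_2)$. So \eqref{energy} and Gronwall's
inequality give
\begin{equation}\label{low}
\|u(t)\|_2+\|Q(t)\|_{H^1}\le C .
\end{equation}
In similarity variables this implies $\|Q\|_3+\|\nabla Q\|_2\le Ce^{s/2}$. Since $DF(0)=0$ and
$\nabla Q$ is bounded in $Y$, we obtain $\|\mathsf B(s)\|_\CY\le Ce^{-s/2}$.

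\emph{Admissibility.} By the hypothesis and \eqref{Phi}, $\|U(s_j)\|_X\le3\delta e^{-\mu nj}$. We may
assume that $e^{-s_0/2}\le\delta^2$. Theorem \ref{thm:lin}\,(2) with $V=U$ gives
\begin{equation}\label{Ubound}
\|U\|_{L_\infty(I_j,X)}+\|U\|_{L_2(I_j,X_+)}\le C\delta e^{-\mu nj}.
\end{equation}
The second equation of \eqref{lin} shows that $d\le C(\|U\|_{X_+}+e^{-s/2})$. Summing over $j$, we get
$\int_{s_0}^{s'}d\,ds\le C\delta$.

Integrate $(\pd_s+\Lambda)P$ along the ray $y=y_0e^{(s-s_0)/2}$, and write $\chi_0=\chi(y_0/R)$. Then
\[
Q(y,s)=\chi_0\Qb(y)+(1-\chi_0)\bigl(\Qb(y)-\Qb(y_0)\bigr)+O(\delta).
\]
The first term lies in $\CK_0$, and the second is $O(R^{-2})$ by \eqref{Qbar}. So $Q$ stays within
distance $C\delta$ of $\CK_0$.

For small $\delta$, all three conditions of admissibility are thus strictly improved. By \eqref{low}
and \eqref{Ubound}, the norm of $(u,Q)$ in $H^2\times H^3$ stays bounded on $[s_0,s']$, uniformly in
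$s'\le s_{i+1}$. Lemma \ref{lwp} therefore continues the solution to $s_{i+1}$.

\emph{The remainder.} The field $V=U-\Phi$ solves \eqref{lin} with source
$\mathsf F=\mathsf B+\CR[U]\Phi$. Write $P\otimes G(\Phi)=(P/\jy)\otimes\jy G(\Phi)$. Then
\eqref{prod}, \eqref{rem}, \eqref{Phi}, and \eqref{Ubound} give
\[
\|\mathsf F\|_{L_2(I_i,\CY)}\le C\bigl(e^{-s_i/2}+\delta^2e^{-2\mu ni}\bigr)\le C\delta\rho_i ,
\]
because $\mu_1<\min(2\mu,1/2)$. For small $\delta$ we can apply Theorem \ref{thm:lin}\,(2) and (3)
with $\rho=2\rho_i$. They yield $\|V\|_X\le C\rho_i$ on $I_i$ and
$\|V_{i+1}-M^nV_i\|_X\le2C_0e^{-n/5}\rho_i$. Now \eqref{next} follows from \eqref{gap}.
\end{proof}

\subsection{Conclusion}

Let $D_0$ be the open ball of those $\theta\in X_u$ for which $\|\Pi V_0\|_X<\rho_0$. Define
inductively
\[
D_{i+1}=\{\theta\in D_i\mid\|\Pi V_{i+1}\|_X<\rho_{i+1}\}.
\]
By Lemmas \ref{lwp} and \ref{step}, $V_{i+1}$ is defined and continuous on $\overline{D_i}$. If
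$\theta\in\overline{D_{i+1}}$, then \eqref{gap} and \eqref{next} give
$\|\Pi V_i\|_X\le\frac38\rho_i$. By induction, it follows that $\overline{D_{i+1}}\subset D_i$ and
that $\|\Pi V_i\|_X=\rho_i$ on $\pd D_i$.

On $\pd D_i$ we therefore have $\|M^n\Pi V_i\|_X\ge4\rho_{i+1}$. By \eqref{next}, the linear homotopy
between $\Pi V_{i+1}$ and $M^n\Pi V_i$ does not vanish there. Excision and homotopy invariance of the
Brouwer degree give
\[
\deg(\Pi V_{i+1},D_{i+1},0)=\deg(\Pi V_{i+1},D_i,0)=\pm\deg(\Pi V_i,D_i,0).
\]
The degree equals $1$ for $i=0$. Hence every $D_i$ is nonempty, and the nested compact sets
$\overline{D_i}$ have a common point $\theta$.

For this $\theta$, the solution exists for all $s\ge s_0$, that is, on $[0,T)$. It is smooth by Lemma
\ref{lwp}. By Lemma \ref{step}, $Q$ takes values in $\CK$, and
\begin{equation}\label{final}
\|U(s)-\Phi(s)\|_X\le C\delta e^{-\mu_1(s-s_0)},\qquad \int_{s_0}^\infty d\,ds<\infty .
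\end{equation}
Since $Y\subset L_\infty$, we obtain
\[
\sqrt{T-t}\,\|\nabla_xQ(t)\|_\infty=\|\nabla\Qb+\nabla P(s)\|_\infty\to\|\nabla\Qb\|_\infty>0,
\]
which proves (1).

As a function of $(x,t)$, the tensor $P$ satisfies $\|\pd_tP\|_\infty\,dt=d\,ds$. By \eqref{final}, it
converges uniformly as $t\to T$ to a continuous field $P_T$. Moreover $P_T(0)=0$, because
$\|U(s)\|_X\to0$. For $x\ne0$, Theorem \ref{thm:ode}\,(c) gives
$\Qb(x/\sqrt{T-t})\to q_\infty N(x)$ with $q_\infty\neq0$. This proves (2).

In the situation of (3), we have $\mu<\mu_1$. So \eqref{final} shows that $e^{\mu s}\|v(s)\|_\infty$
converges to a positive number. Since $\|u(t)\|_\infty=(T-t)^{-1/2}\|v(s)\|_\infty$ and
$e^{-s}=T-t$, assertion (3) follows. Theorem \ref{main} is proved. \qed

\begin{thebibliography}{99}
\bibitem{ADL} H. Abels, G. Dolzmann, and Y. Liu, Strong solutions for the Beris--Edwards model for
nematic liquid crystals with homogeneous Dirichlet boundary conditions, arXiv:1312.5988.
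\bibitem{BM} J. M. Ball and A. Majumdar, Nematic liquid crystals: from Maier--Saupe to a continuum
theory, Mol. Cryst. Liq. Cryst. 525 (2010).
\bibitem{BGMS} D. Barbera, V. Georgiev, M. Murata, and Y. Shibata, Local and global well-posedness in
the $L^2$-setting for the Q-tensor model in $\R^N$ and $\R^N_+$, arXiv:2606.16559.
\bibitem{BE} A. N. Beris and B. J. Edwards, \emph{Thermodynamics of Flowing Systems with Internal
Microstructure}, Oxford University Press, 1994.
\bibitem{BK} J. Bricmont and A. Kupiainen, Universality in blow-up for nonlinear heat equations,
Nonlinearity 7 (1994).
\bibitem{CRWX} C. Cavaterra, E. Rocca, H. Wu, and X. Xu, Global strong solutions of the full
Navier--Stokes and Q-tensor system for nematic liquid crystal flows in two dimensions, SIAM J. Math.
Anal. 48 (2016).
\bibitem{CT} R. Cohen and M. Taylor, Weak stability of the map $x/|x|$ for liquid crystal
functionals, Comm. Partial Differential Equations 15 (1990).
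\bibitem{CRS} C. Collot, P. Rapha\"el, and J. Szeftel, On the stability of type I blow up for the
energy super critical heat equation, Mem. Amer. Math. Soc. 260 (2019).
\bibitem{DZ} F. De Anna and A. Zarnescu, Global well-posedness and twist-wave solutions for the
inertial Qian--Sheng model of liquid crystals, arXiv:1608.08872.
\bibitem{DHW} H.~Du, X.~Hu, and C.~Wang, Suitable weak solutions for the co-rotational Beris--Edwards
system in dimension three, arXiv:1905.08440.
\bibitem{Fan} H. Fan, Existence of the self-similar solutions in the heat flow of harmonic maps,
Sci. China Ser. A 42 (1999).
\bibitem{FHM} Z. Feng, M.-C. Hong, and Y. Mei, Existence and convergence of the Beris--Edwards system
with general Landau--de Gennes energy, arXiv:2112.04074.
\bibitem{He} F. H\'elein, Minima de la fonctionnelle \'energie libre des cristaux liquides,
C. R. Acad. Sci. Paris 305 (1987).
\bibitem{HLLW} T. Huang, F. Lin, C. Liu, and C. Wang, Finite time singularity of the nematic liquid
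crystal flows in dimension three, Arch. Ration. Mech. Anal. 221 (2016).
\bibitem{IXZ} G. Iyer, X. Xu, and A. Zarnescu, Dynamic cubic instability in a 2D Q-tensor model for
liquid crystals, Math. Models Methods Appl. Sci. 25 (2015).
\bibitem{LWX} Y. Liu, H. Wu, and X. Xu, Global well-posedness of the two dimensional Beris--Edwards
system with general Landau--de Gennes free energy, arXiv:1810.09961.
\bibitem{MZ} F. Merle and H. Zaag, Stability of the blow-up profile for equations of the type
$u_t=\Delta u+|u|^{p-1}u$, Duke Math. J. 86 (1997).
\bibitem{MS} M. Murata and Y. Shibata, Global well posedness for a Q-tensor model of nematic liquid
crystals, J. Math. Fluid Mech. 24 (2022).
\bibitem{PZ1} M. Paicu and A. Zarnescu, Global existence and regularity for the full coupled
Navier--Stokes and Q-tensor system, SIAM J. Math. Anal. 43 (2011).
\bibitem{PZ2} M. Paicu and A. Zarnescu, Energy dissipation and regularity for a coupled
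Navier--Stokes and Q-tensor system, Arch. Ration. Mech. Anal. 203 (2012).
\bibitem{SS} M. Schonbek and Y. Shibata, Global well-posedness and decay for a Q tensor model of
incompressible nematic liquid crystals in $\R^N$, J. Differential Equations 266 (2019).
\bibitem{YZ} F. Yang and J. Zhou, Weak-strong uniqueness of the full coupled Navier--Stokes and
Q-tensor system in dimension three, arXiv:2507.09281.
\bibitem{ZSX} Y. Zhang, H. N. Soe, and Z. Xu, Leray--Hopf type weak solutions for the
three-dimensional Beris--Edwards system with stable Landau--de Gennes potential, arXiv:2605.16997.
\end{thebibliography}

\end{document}
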